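# The exact level of the Moment-SOS hierarchy for non-absentminded games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Sim and Varvitsiotis proved that their vertex-restricted moment hierarchy solves every single-player non-absentminded game with ℓ information sets at level ℓ+1. We show that with q actions per information set, level (1−1/q+o(1))ℓ suffices, provided plays have o(ℓ) decisions and the payoffs have subexponential condition number. The constant 1−1/q is optimal for every q. For arbitrary payoffs, with boundedly many actions and decisions per play, level ℓ−ω(1) suffices. For unrestricted action sets we determine the worst-case level exactly for every interaction graph: it is the treewidth plus one.

## 1. Setting and results

A *game* here is a single-player extensive-form game with chance moves and imperfect recall that is non-absentminded: no play visits an information set (infoset) twice. There are $\ell$ infosets, and the $j$-th has $m_j$ actions. The expected utility $u$ is a polynomial in the action probabilities $z_{j,a}$. It is affine in each infoset's variables, so its maximum $u^*$ is attained on the set $X=\prod_j[m_j]$ of pure strategies.

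For $d\ge1$ with $2d\ge\deg u$, level $d$ of the vertex-restricted moment hierarchy of [ZSV] is $u_d=\sup L(u)$. The supremum is over linear functionals $L$ on polynomials of degree at most $2d$ such that:

- $L(1)=1$, and $L(p^2)\ge0$ whenever $\deg p\le d$;
- $L$ vanishes on all multiples, of degree at most $2d$, of $\sum_a z_{j,a}-1$ and of $z_{j,a}^2-z_{j,a}$.

Always $u_d\ge u_{d+1}\ge u^*$. Level $d$ is *exact* if $u_d=u^*$. We use three further parameters.

- $D\ge2$ is an upper bound on the number of decisions along a play.
- The *interaction graph* $G$ joins two infosets if some play visits both.
- The *condition number* $\kappa$ is the largest value of $u^*-u$ on $X$ divided by its smallest nonzero value. The optimum need not be unique. Put $\kappa=1$ if $u$ is constant.

### Previous results

The main single-player theorem of [ZSV] gives one explicit level: $u_{\ell+1}=u^*$ (Theorem 4.1(iii)). This is the statement we improve. That paper also asks how the level depends on treewidth. The best related results we know are the following.

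- **Treewidth.** Level $\operatorname{tw}(G)+1$ suffices by the junction-tree argument of Wainwright and Jordan [WJ]. Carbonnel, Romero and Živný [CRZ] give a matching characterization for the Sherali–Adams hierarchy. Lower bounds for that linear hierarchy do not transfer to the semidefinite one.
- **Two actions.** Level $\lceil(\ell+D-1)/2\rceil$ suffices, by Sakaue, Takeda, Kim and Ito [STKI], who extended Fawzi, Saunderson and Parrilo [FSP]. Matching lower bounds are in [L, KLM].
- **More actions.** Slot and Laurent [SL] bound the approximation error on the $q$-ary cube by roots of Krawtchouk polynomials. Their bound becomes $o(1)$ near level $(1-1/q)\ell$, but it does not give exactness. Al-Sulami, Fawzi and Sun [AFS] prove exactness for $D=2$ at level $\lfloor\ell/2\rfloor+1$ of a differently graded hierarchy. For $q\ge3$, that level already squares monomials involving all $\ell$ coordinates, so it gives no bound below $\ell$ here.

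For a complete interaction graph and three or more actions, we know of no earlier exactness bound below $\ell$. For $D=2$ we know of no earlier lower bound beyond about $\ell/2$.

### New results

**Theorem 1 (sharp threshold).**

(a) Level $d$ is exact whenever
$$d\ \ge\ \sum_{j=1}^{\ell}\Big(1-\frac1{m_j}\Big)+D+\sqrt{\tfrac{\ell}{2}\ln(1+\kappa)} .$$

(b) Fix $q\ge2$ and $0<\varepsilon<1/2$. For all large $\ell$ there is a game with $\ell$ infosets, $q$ actions at each, $D=2$ and $\kappa=O_{q,\varepsilon}(\ell^2)$, for which no level $d\le(1-1/q-\varepsilon)\ell$ is exact.

So for fixed $q$ and $D$, the worst-case level over games with $\kappa\le\ell^3$ is $(1-1/q+o(1))\ell$. The same holds if $\ell^3$ is replaced by any larger bound $2^{o(\ell)}$. If $u$ is integer-valued on $X$ with $|u|\le M$, then $\kappa\le 2M+1$. Section 3 also bounds $\kappa$ for random payoffs.

**Theorem 2 (arbitrary payoffs).** Suppose all $m_j\le q$. Let $r\ge1$ be an integer, $m=2r+D$ and $N=(qm)^D$. If
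$$(\ell/m)^{r+1}\ge N^N(8q)^m,$$
then level $\ell-r$ is exact. Hence, for fixed $q,D$ and large $\ell$, every game is solved exactly at level
$$\ell-\Omega\big((\log\ell/\log\log\ell)^{1/(D-1)}\big).$$

**Theorem 3 (arbitrary action sets).** For every graph $G$, the least level that is exact for all games with interaction graph $G$ is $\operatorname{tw}(G)+1$. The lower bound holds already for $D=2$.

In Theorem 3 the upper bound is the known one and the lower bound is new. For the complete graph, it shows that $\ell$ is the best possible bound depending only on $\ell$, even with two decisions per play.

## 2. Functions on pure strategies

Let $V_d$ be the span of the real functions on $X$ that depend on at most $d$ coordinates. These are the restrictions to $X$ of the polynomials of degree at most $d$.

Split each $\mathbb R^{m_j}$ into constants and zero-sum vectors. Then $V_d$ is the orthogonal sum of the tensor products with at most $d$ zero-sum factors. In particular,
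$$\dim V_d=\sum_{|J|\le d}\ \prod_{j\in J}(m_j-1).\tag{1}$$

Call $\nu:X\to\mathbb R$ *$d$-positive* if $\sum_x\nu(x)g(x)^2\ge0$ for all $g\in V_d$.

**Lemma 4.** Let $2d\ge\deg u$.

(a) If $d\ge2$ and $u^*-u$ is a sum of squares of functions in $V_d$, then level $d$ is exact.

(b) If $u=-f$ with $f\ge0$ on $X$, and some $d$-positive $\nu$ has $\sum\nu f<0$, then level $d$ is not exact.

*Proof.* (a) It suffices to show that a feasible $L$ kills every polynomial of degree at most $2d$ that vanishes on $X$.

The value of $L$ on a monomial depends only on which variables occur in it. So $L(w)=L(w^2)\ge0$ for monomials $w$ of degree at most $d$. If $\deg w\le d-2$, then
$$0=L\Big(\big(\textstyle\sum_b z_{j,b}-1\big)z_{j,a}w\Big)=\sum_{b\ne a}L(z_{j,a}z_{j,b}w).$$
Every term is nonnegative, hence zero. Thus $L((z_{j,a}z_{j,b}w)^2)=0$ for $a\ne b$. By Cauchy–Schwarz, $L$ kills every monomial of degree at most $2d$ containing two different variables of one infoset.

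Now take any polynomial of degree at most $2d$. Eliminate each $z_{j,m_j}$ with the linear constraint, reduce all exponents to one, and delete the monomials just described. These steps change neither its $L$-value nor its values on $X$. The remaining monomials are linearly independent on $X$, which proves the claim.

(b) We have $\sum\nu\ge0$. Add a small positive constant to $\nu$ and normalize its sum to one. Then $L(p)=\sum\nu p$ is feasible and $L(u)>0\ge u^*$. ∎

The functional in (b) also satisfies $L(z_{j,a}p^2)=L((z_{j,a}p)^2)\ge0$ for $\deg p\le d-1$. So our lower bounds hold for the plain product-of-simplices hierarchy of [ZSV] too. By weak duality they hold for the SOS sides of both hierarchies.

Call $f$ *pairwise on* $G=(V,E)$ if
$$f(x)=\sum_{j\in V}f_j(x_j)+\sum_{ij\in E}f_{ij}(x_i,x_j).$$
Then $-f$ is the utility of a game with interaction graph $G$ and $D=2$. Chance picks a vertex or edge uniformly, and the player moves at the corresponding infosets. The payoff is the corresponding term multiplied by $-(|V|+|E|)$.

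## 3. Upper bounds

The next lemma is a weighted form of the ellipsoid-fitting criterion of Saunderson, Chandrasekaran, Parrilo and Willsky [SCPW].

**Lemma 5.** Let $f\ge0$ on $X$ and $Y=\{f>0\}$. Suppose that for every $x\in Y$ there is $g\in V_d$, vanishing outside $Y$, with $g(x)\neq0$ and
$$\sum_{y\in Y\setminus\{x\}}\frac{g(y)^2}{f(y)}\le\frac{g(x)^2}{f(x)}.\tag{2}$$
Then $f$ is a sum of squares of functions in $V_d$.

*Proof.* Let $P$ be the orthogonal projection of $\mathbb R^Y$ onto
$$\{g/\sqrt f:\ g\in V_d,\ g=0\text{ outside }Y\}.$$
By (2), $P_{yy}\ge1/2$ for all $y$. Also $\sum_{x\ne y}P_{xy}^2=P_{yy}-P_{yy}^2\le1/4$. Hence the map
$$c\mapsto\Big(P_{yy}^{-2}\big(1-\textstyle\sum_{x\ne y}P_{xy}^2c_x\big)\Big)_{y\in Y}$$
sends $[0,4]^Y$ into itself, and so has a fixed point $c$. This point satisfies $\sum_xc_xP_{xy}^2=1$ for all $y$.

Row $x$ of $P$ equals $g_x/\sqrt f$ for some $g_x\in V_d$ vanishing outside $Y$. Therefore $f=\sum_xc_xg_x^2$ on all of $X$. ∎

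In the rest of this section $f=u^*-u$, so $f\ge0$ and $f\in V_D$.

**Proof of Theorem 1(a).** Let $\Pi$ be the orthogonal projection of $\mathbb R^X$ onto $V_{d-D}$. By symmetry its diagonal entries all equal $\tau=\dim V_{d-D}/|X|$. By (1),
$$\tau=\Pr\Big[\sum_jB_j\le d-D\Big],$$
where the $B_j$ are independent Bernoulli variables with means $1-1/m_j$. Hoeffding's inequality and the hypothesis give $1-\tau\le1/(1+\kappa)$, that is, $\kappa(1-\tau)\le\tau$.

For $x\in Y$, let $h$ be column $x$ of $\Pi$, and put $g=fh\in V_d$. Then $g$ vanishes outside $Y$, $g(x)=\tau f(x)\ne0$, and
$$\sum_{y\in Y\setminus\{x\}}\frac{g(y)^2}{f(y)}\le\kappa f(x)(\tau-\tau^2)\le f(x)\tau^2=\frac{g(x)^2}{f(x)}.$$
Apply Lemmas 5 and 4(a). ∎

**Remark (random payoffs).** Fix a game tree, and let $c_\lambda>0$ be the product of the chance probabilities leading to leaf $\lambda$. Draw the leaf payoffs independently from $[-1,1]$ with densities at most $\phi$. The standard isolation argument gives
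$$\Pr[\kappa>t]\le\frac{4\phi}{t}\sum_\lambda c_\lambda^{-1}.$$
Indeed, $|u|\le1$, so if $\kappa>t$ then some suboptimal pure strategy is within $2/t$ of an optimal one. Some leaf $\lambda$ is consistent with exactly one of the two. The best value among strategies consistent with $\lambda$ then differs by less than $2/t$ from the best value among the others. That difference is affine in the payoff of $\lambda$ with slope $c_\lambda$, and a union bound finishes the argument.

**Proof of Theorem 2.** Fix $x\in Y$ and scale $f$ so that $f(x)=1$. For an $m$-element set $S\subseteq[\ell]$, let $X_S$ consist of the points agreeing with $x$ outside $S$.

The space $V_D(X_S)$ has dimension at most $N$ and a basis of $0/1$-valued functions. Its nonnegative members form a pointed polyhedral cone. By Cramer's rule and Hadamard's inequality, each extreme ray is spanned by an integer-valued function bounded by $N^{N/2}$.

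By Carathéodory's theorem, $f|_{X_S}$ is a sum of at most $N$ functions on extreme rays. One of them is at least $1/N$ at $x$. Dividing it by its value at $x$ gives $p_S\in V_D(X_S)$ with
$$p_S(x)=1,\qquad 0\le p_S\le\min(Nf,\,N^{N/2}).$$
In particular $p_S^2\le N^Nf$.

Let $\rho(y)$ be the Hamming distance from $x$ to $y$. Define
$$g_S(y)=p_S(y)\prod_{i=1}^r\Big(1-\frac{\rho(y)}i\Big)\quad\text{on }X_S,\qquad g_S=0\quad\text{elsewhere}.$$
This function has degree at most $(\ell-m)+D+r=\ell-r$. It equals $1$ at $x$ and vanishes when $1\le\rho(y)\le r$. Since $\binom{\rho-1}{r}\le2^m$ for $r<\rho\le m$, it satisfies $g_S^2\le4^mN^Nf$.

Let $g=\mathbb E_S\,g_S$ for uniformly random $S$. Then $g(x)=1$ and $g$ vanishes outside $Y$. If $y\ne x$ and $g_S(y)g_{S'}(y)\ne0$, then $|S\cap S'|\ge r+1$. For independent $S,S'$ this event has probability at most $2^m(m/\ell)^{r+1}$. Hence
$$\sum_{y\in Y\setminus\{x\}}\frac{g(y)^2}{f(y)}\le q^m\cdot4^mN^N\cdot2^m(m/\ell)^{r+1}\le1.$$
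Lemmas 5 and 4(a) give exactness at level $\ell-r$.

The hypothesis holds once $\ln\ell\ge C_{q,D}\,r^{D-1}\ln(r+1)$, which gives the asymptotic statement. ∎

**Upper bound in Theorem 3** (following [WJ]). If $G$ has no edges, then $u$ is affine. The first moments of a feasible $L$ form a behavioral strategy, so level 1 is exact.

Otherwise take a rooted tree decomposition of minimum width. Each monomial of $f$ involves a clique of $G$, so we can assign it to a bag. Let $f_B$ be the sum of the terms assigned to a leaf bag $B$ with parent $B'$. Let $h$ be the minimum of $f_B$ over the coordinates in $B\setminus B'$.

Then $f_B-h$ is a nonnegative function of $|B|$ coordinates, hence the square of a function in $V_{|B|}$. Subtracting it from $f$ leaves the minimum of $f$ over the coordinates in $B\setminus B'$, which is still nonnegative. Assign $h$ to $B'$, delete $B$, and repeat. What remains at the root is also a square, so Lemma 4(a) applies. ∎

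## 4. A signed measure on a lattice

Both lower bounds come from one construction. Write $e(t)=\exp(2\pi it)$. For $v\in\ell^2(\mathbb Z^k)$, put $\hat v(\theta)=\sum_sv(s)e(-\theta\cdot s)$ on the torus $\mathbb R^k/\mathbb Z^k$. Call $v$ *$(T,\eta)$-sparse* if $\hat v$ vanishes almost everywhere outside a union of $T$ closed balls of radius $\eta$.

**Proposition 6.** For every $T\ge1$ there are a dimension $k$, a radius $\eta>0$, a quadratic polynomial $F$ with integer coefficients, and $\mu:\mathbb Z^k\to\mathbb R$ with $\sum|\mu(s)|(1+|s|^2)<\infty$, such that:

1. $F\ge0$ on $\mathbb Z^k$, but $\sum\mu F<0$;
2. $\sum\mu|v|^2\ge0$ for every $(T,\eta)$-sparse $v$.

The measure imitates a distribution concentrated near a point far from the lattice. Such uses of Poisson summation are familiar from transference theorems [B, AR]. The additional observation is that boundedly many frequencies lie in a space of bounded dimension, however large $k$ is.

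*Proof.* **Step 1: a radial function.** Put $K=3T$. Choose a smooth real radial function $\beta$ on $\mathbb R^K$, supported in the ball of radius $1/2$, with $\int\beta^2=1$. Write $(\beta*\beta)(\xi)=\psi(|\xi|)$. Then $\psi$ is smooth and even, $\psi(0)=1$, and $\psi(t)=0$ for $|t|\ge1$. Put $\sigma=-\psi''(0)/(4\pi^2)>0$.

For every $k$, the function $\Psi(\xi)=\psi(|\xi|)$ is smooth on $\mathbb R^k$. Any $K$ points of $\mathbb R^k$ embed isometrically in $\mathbb R^K$, where $\beta*\beta$ is positive definite. Therefore
$$\big(\Psi(\theta_i-\theta_j)\big)_{i,j\le K}\succeq0\qquad\text{for all }\theta_1,\dots,\theta_K\in\mathbb R^k.\tag{3}$$

**Step 2: a lattice.** We use Minkowski–Hlawka averaging. Fix an integer $R>\sqrt{18\sigma}$. At most $N_0=(2k+1)^{(KR)^2}$ integer vectors have length at most $KR$. Choose a prime $p$ with $N_0<p\le2N_0$.

Each nonzero such vector is nonzero modulo $p$, so it is orthogonal to a random $a\in\mathbb F_p^k$ with probability $1/p$. Fix an $a$ orthogonal to none of them, and put
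$$\Lambda=R^{-1}\{w\in\mathbb Z^k:a\cdot w\equiv0\bmod p\}.$$
Every nonzero vector of $\Lambda$ is longer than $K$. The dual lattice $\Gamma\subset\mathbb Q^k$ has covolume at least $R^k/p$.

A ball of radius $\sqrt{\sigma k}$ has volume at most $(18\sigma)^{k/2}$. Since $p$ grows polynomially in $k$, we can fix $k$ so large that this volume is less than the covolume of $\Gamma$. The closed balls of this radius around $\Gamma$ then miss a nonempty open set. So some $c\in\mathbb Q^k$ has $\operatorname{dist}(c,\Gamma)^2>\sigma k$.

Let $F$ be a positive multiple of $|s-c|^2-\operatorname{dist}(c,\Gamma)^2$ that has integer coefficients in a basis of $\Gamma$. It is nonnegative on $\Gamma$.

**Step 3: positivity on $K$ characters.** For $s\in\Gamma$ put $\mu_0(s)=\operatorname{covol}(\Gamma)\,\hat\Psi(s-c)$, where $\hat\Psi$ is the Euclidean Fourier transform. This is real and decays faster than any power. Poisson summation gives
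$$\sum_{s\in\Gamma}\mu_0(s)\,e(\theta\cdot(s-c))=\sum_{\lambda\in\Lambda}\Psi(\theta+\lambda)\,e(\lambda\cdot c).\tag{4}$$
Near $\theta=0$ only $\lambda=0$ contributes. Taking the value and the Laplacian at $0$ gives $\sum\mu_0=1$ and $\sum\mu_0(s)|s-c|^2=\sigma k$. Hence $\sum\mu_0F<0$.

Let $v$ be a linear combination of $K$ characters of $\Gamma$, written as
$$v(s)=\sum_{i\le K}\alpha_i\,e(\theta_i\cdot(s-c)).$$
We may shift each $\theta_i$ by an element of $\Lambda$, changing only the phase of $\alpha_i$. Join $i$ and $j$ if $\operatorname{dist}(\theta_i-\theta_j,\Lambda)<1$. Choose the shifts so that $|\theta_i-\theta_j|<1$ along every edge of a spanning forest of this graph.

If now $|\theta_i-\theta_j+\lambda|<1$ with $\lambda\in\Lambda$, then $i$ and $j$ are in the same component. So $|\theta_i-\theta_j|\le K-1$, hence $|\lambda|<K$ and $\lambda=0$. By (4) and (3),
$$\sum\mu_0|v|^2=\sum_{i,j}\alpha_i\bar\alpha_j\Psi(\theta_i-\theta_j)\ge0.$$

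From now on identify $\Gamma$ with $\mathbb Z^k$ using the chosen basis. For real $b$, the function $b\cdot s$ is the limit as $t\to0$ of $(e(t\,b\cdot s)-1)/(2\pi it)$, and this quotient is bounded by $|b||s|$. So a complex affine function is a dominated limit of combinations of three characters. Since $K=3T$,
$$\sum\mu_0|v|^2\ge0\quad\text{whenever }v(s)=\sum_{i\le T}p_i(s)e(\theta_i\cdot s)\text{ with all }\deg p_i\le1.\tag{5}$$

**Step 4: from points to balls.** Put $\mu_1(s)=(1+|s|)^{-k-3}$ and $\mu=\mu_0+\epsilon\mu_1$, with $\epsilon>0$ so small that $\sum\mu F<0$. The summability condition and property 1 hold.

Suppose property 2 fails for every $\eta$. Then there are $(T,1/n)$-sparse functions $v_n$ with
$$\sum\mu_1|v_n|^2=1,\qquad\sum\mu_0|v_n|^2<-\epsilon.$$
In particular $|v_n(s)|^2\le(1+|s|)^{k+3}$. Pass to a subsequence along which the centers of the balls converge and $v_n\to v$ pointwise. Fatou's lemma gives $\sum\mu_1|v|^2\le1$. Dominated convergence gives $\sum\mu_0|v|^2\le-\epsilon$.

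The uniform polynomial bound also gives $\hat v_n\to\hat v$ as distributions. Thus $\hat v$ is supported on at most $T$ points, and is a finite combination of derivatives of point masses. So $v=\sum_{i\le T}p_i(s)e(\theta_i\cdot s)$, with distinct $\theta_i$ in the torus and polynomials $p_i$.

We claim that each $\deg p_i\le1$. Fix $i$. For each $j\ne i$ choose $h\in\mathbb Z^k$ with $e(\theta_j\cdot h)\ne e(\theta_i\cdot h)$. The operator
$$v\mapsto v(\cdot+h)-e(\theta_j\cdot h)\,v$$
preserves $\ell^2(\mu_1)$. It lowers $\deg p_j$, preserves $\deg p_i$, and raises no degree. Repeated application removes all terms except the $i$-th. Hence $\ell^2(\mu_1)$ contains a polynomial of degree $\deg p_i$.

A polynomial of degree at least two has modulus at least a constant times $|s|^2$ far out in some open cone. The sum of $|s|^{4-k-3}$ over that cone diverges. This proves the claim, and $v$ now contradicts (5). ∎

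We will use the following consequence of property 1. Let $\gamma$ run through a sequence of nonzero real summable functions on $\mathbb Z^k$ with $\hat\gamma\ge0$. Suppose the probability densities $\hat\gamma/\gamma(0)$ converge weakly to the point mass at $0$. Fourier inversion gives $|\gamma(s)|\le\gamma(0)$ and $\gamma(s)/\gamma(0)\to1$ for every $s$. By dominated convergence,
$$\frac1{\gamma(0)}\sum_s\gamma(s)\mu(s)F(s)\ \longrightarrow\ \sum_s\mu(s)F(s)<0.\tag{6}$$

## 5. The lower bound in Theorem 3

We first treat complete graphs by splitting the lattice point additively among the infosets.

**Proposition 7.** For every $n\ge2$ there are a finite set $A$, a pairwise function $f\ge0$ on $A^n$, and an $(n-1)$-positive $\nu$ with $\sum\nu f<0$.

*Proof.* Apply Proposition 6 with $T=n$. Choose $\varphi:\mathbb Z^k\to\mathbb R$ whose Fourier transform is smooth, even, nonnegative, nonzero, and supported within distance $\eta'\le\eta$ of $0$. On $(\mathbb Z^k)^n$ define
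$$s(x)=x_1+\dots+x_n,\qquad\nu_\infty(x)=\mu(s(x))\prod_i\varphi(x_i)^2.$$

*The value.* We have $\sum_x\nu_\infty(x)F(s(x))=\sum\gamma\mu F$, where $\gamma$ is the $n$-fold convolution of $\varphi^2$. Its transform $\hat\gamma=(\hat\varphi*\hat\varphi)^n$ is nonnegative and supported within distance $2\eta'$ of $0$. By (6), we can fix $\eta'$ so small that the sum is negative.

*Positivity.* Let $g=\sum_ig_i$, where each $g_i$ is real, bounded and independent of $x_i$. Put $H(x)=g(x)\prod_i\varphi(x_i)$. The transform of the $i$-th summand of $H$ has the factor $\hat\varphi(\xi_i)$. So $\hat H(\xi_1,\dots,\xi_n)=0$ unless some $\xi_i$ is within $\eta$ of $0$.

For each $\xi$ define
$$v_\xi(s)=\sum_{x:\,s(x)=s}H(x)\,e\Big(-\sum_i\xi_i\cdot x_i\Big).$$
Then $\hat v_\xi(\theta)=\hat H(\xi_1+\theta,\dots,\xi_n+\theta)$. This vanishes outside the $n$ balls of radius $\eta$ around the points $-\xi_i$, so $v_\xi$ is $(n,\eta)$-sparse. By Parseval's identity in $\xi$,
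$$\sum_x\nu_\infty(x)g(x)^2=\int\sum_s\mu(s)|v_\xi(s)|^2\,d\xi\ \ge0.$$

*A finite alphabet.* Let $A=\{-R,\dots,R\}^k$. Map $\mathbb Z^k$ to $A$ by fixing $A$ and sending everything else to $0$. Let $\nu$ be the push-forward of $\nu_\infty$ under this map in every coordinate. A function in $V_{n-1}(A^n)$ pulls back to a function $g$ as above, so $\nu$ is $(n-1)$-positive.

The function $f(x)=F(s(x))$ on $A^n$ is nonnegative, and it is pairwise because $F$ is quadratic. As $R\to\infty$, the sum $\sum\nu f$ tends to $\sum_x\nu_\infty(x)F(s(x))<0$. Here dominated convergence applies because $\mu$ is bounded and $\varphi$ decays rapidly. Take $R$ large. ∎

A *bramble* of $G$ is a family of connected vertex sets, any two of which intersect or are joined by an edge. Seymour and Thomas [ST] proved that a graph of treewidth $t$ has a bramble such that no set of at most $t$ vertices meets all its members.

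**Proof of the lower bound.** There is nothing to prove if $t=\operatorname{tw}(G)=0$. Otherwise take such a bramble $B_1,\dots,B_n$; necessarily $n\ge2$. Take $A,f,\nu$ from Proposition 7 and write $f=\sum_{i<j}f_{ij}(x_i,x_j)$.

An action at vertex $v$ is a tuple $y_v=(y_{v,i})_{i:\,v\in B_i}$ of elements of $A$. For $i<j$ choose vertices $v_{ij}\in B_i$ and $v_{ji}\in B_j$ that are equal or adjacent. With $M=\sum_{i<j}\max|f_{ij}|$, put
$$f'(y)=\sum_{i<j}f_{ij}(y_{v_{ij},i},\,y_{v_{ji},j})+M\sum_i\ \sum_{vw\in E(G[B_i])}\mathbf 1[y_{v,i}\ne y_{w,i}].$$
This function is pairwise on $G$.

Define $\iota$ on $A^n$ by $\iota(x)_{v,i}=x_i$. Then $f'\circ\iota=f\ge0$. Since each $B_i$ is connected, every $y$ outside the image of $\iota$ incurs a penalty of at least $M$. So $f'\ge0$ everywhere.

Any $t$ vertices miss some $B_i$. A function of their actions therefore becomes independent of $x_i$ after composition with $\iota$. Hence $g\in V_t$ implies $g\circ\iota\in V_{n-1}(A^n)$.

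The push-forward of $\nu$ under $\iota$ is thus $t$-positive, and its sum against $f'$ is negative. By Lemma 4(b), level $t$ is not exact for the game with utility $-f'$. ∎

## 6. Proof of Theorem 1(b)

Apply Proposition 6 with $T=\lceil2q^4/\varepsilon^2\rceil$. Choose $A=\{-R,\dots,R\}^k$, with $R\ge1$ so large that
$$|\mathbb E_{a\in A}\,e(\theta\cdot a)|^2\le1/T\quad\text{whenever }\operatorname{dist}(\theta,\mathbb Z^k)\ge\eta.\tag{7}$$
This is possible by summing geometric series.

Let $n$ be a large multiple of $|A|^q$. Assign tuples $(a_{i,1},\dots,a_{i,q})\in A^q$ to the indices $i\in[n]$, using every tuple equally often. On $[q]^n$ define
$$s(x)=\sum_ia_{i,x_i},\qquad f(x)=F(s(x)).$$
Then $f$ is pairwise, nonnegative, integer-valued and $O(n^2)$. So the game with utility $-f$ has $\kappa=O(n^2)$.

We show that no level $d\le(1-1/q-\varepsilon)n$ is exact. This suffices. For general $\ell$, use $\varepsilon/2$ in place of $\varepsilon$, add fewer than $|A|^q$ payoff-irrelevant infosets, and extend $\nu$ below by fixing their actions.

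Fix $g\in V_d$ and write $\|g\|^2=\sum_xg(x)^2$. Let $\omega_{i,b}$, for $i\in[n]$ and $b\in[q]$, be independent uniform points of the unit circle. Define
$$\tilde g(\omega)=\sum_xg(x)\prod_i\omega_{i,x_i},\qquad Z_i(\omega)=\sum_{b\ne b'}\omega_{i,b}\overline{\omega_{i,b'}},\qquad\Omega=\Big\{\omega:\sum_iZ_i(\omega)>\varepsilon n\Big\}.$$
Each $Z_i$ is real with $|Z_i|\le q^2$, and $\mathbb E|\tilde g|^2=\|g\|^2$.

**Step 1: $\tilde g$ is concentrated on $\Omega$.** Put $t=\varepsilon/(2q^4)$. The $q\times q$ matrix with entries $\mathbb E[\omega_{i,b}\overline{\omega_{i,b'}}(1-tZ_i)]$ has diagonal entries $1$ and off-diagonal entries $-t$. Its eigenvalue is $1-t(q-1)$ on constants and $1+t$ on zero-sum vectors. By the tensor description of $V_d$,
$$\mathbb E\Big[|\tilde g|^2\prod_i(1-tZ_i)\Big]\le(1+t)^d\big(1-t(q-1)\big)^{n-d}\|g\|^2\le\exp(-2t\varepsilon n)\|g\|^2.$$
The last step uses $qd-(q-1)n\le-q\varepsilon n\le-2\varepsilon n$.

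The product $\prod_i(1-tZ_i)$ is positive everywhere. Since $1-y\ge\exp(-y-y^2)$ for $|y|\le1/2$, outside $\Omega$ it is at least
$$\exp(-t\varepsilon n-t^2q^4n)=\exp(-\tfrac32t\varepsilon n).$$
With $\delta=\exp(-t\varepsilon n/4)$ we obtain
$$\mathbb E\big[|\tilde g|^2\mathbf 1_{\Omega^c}\big]\le\delta^2\|g\|^2.\tag{8}$$

**Step 2: $\Omega$ meets each torus orbit in a sparse set.** Put $\omega^\theta_{i,b}=\omega_{i,b}\,e(-\theta\cdot a_{i,b})$ and $\Theta_\omega=\{\theta:\omega^\theta\in\Omega\}$.

Suppose $\theta_1,\dots,\theta_T\in\Theta_\omega$ are at pairwise distance at least $\eta$. For $b\ne b'$ and uniform $i$, the pair $(a_{i,b},a_{i,b'})$ is uniform on $A^2$. By the triangle inequality, Cauchy–Schwarz and (7),
$$\begin{aligned}\varepsilon&<\frac1{nT}\sum_{h,i}Z_i(\omega^{\theta_h})\le q^2\,\mathbb E_{a,a'\in A}\Big|\frac1T\sum_he(\theta_h\cdot(a-a'))\Big|\\&\le q^2\Big(\frac1{T^2}\sum_{h,h'}\big|\mathbb E_a\,e((\theta_h-\theta_{h'})\cdot a)\big|^2\Big)^{1/2}\le q^2\sqrt{2/T}\le\varepsilon.\end{aligned}$$
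This is a contradiction. Taking a maximal $\eta$-separated subset shows that $\Theta_\omega$ is covered by $T$ balls of radius $\eta$.

**Step 3: a $d$-positive function.** Define
$$v_\omega(s)=\sum_{x:\,s(x)=s}g(x)\prod_i\omega_{i,x_i}.$$
Then $\hat v_\omega(\theta)=\tilde g(\omega^\theta)$ and $\mathbb E|v_\omega(s)|^2=\sum_{s(x)=s}g(x)^2$.

Let $v'_\omega$ have Fourier transform $\hat v_\omega\mathbf 1_{\Theta_\omega}$. It is $(T,\eta)$-sparse by Step 2, so $\sum\mu|v'_\omega|^2\ge0$. Also $\|v'_\omega\|_2\le\|v_\omega\|_2$. Since $\omega^\theta$ has the same law as $\omega$, (8) gives $\mathbb E\|v_\omega-v'_\omega\|_2^2\le\delta^2\|g\|^2$. Therefore
$$\begin{aligned}\sum_x\mu(s(x))g(x)^2&=\mathbb E\sum_s\mu(s)|v_\omega(s)|^2\\&\ge-2\|\mu\|_\infty\,\mathbb E\big[\|v_\omega\|_2\,\|v_\omega-v'_\omega\|_2\big]\ \ge\ -2\|\mu\|_\infty\delta\|g\|^2.\end{aligned}$$
This holds for every $g\in V_d$. Hence
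$$\nu(x)=q^{-n}\big(\mu(s(x))+2\|\mu\|_\infty\delta\big)$$
is $d$-positive.

**Step 4: the value.** Let $\gamma_n$ be the law of $s(x)$ for uniform $x$. Then
$$\sum\nu f=\sum_s\gamma_n(s)\mu(s)F(s)+O(\delta n^2).$$
We have $\hat\gamma_n=\Phi^{\,n/|A|^q}$, where
$$\Phi(\theta)=\prod_{(a_1,\dots,a_q)\in A^q}\ \frac1q\sum_be(-\theta\cdot a_b).$$
Pairing each nonzero tuple with its negative shows $\Phi\ge0$. The tuples consisting of one unit vector and $q-1$ zero vectors show that $\Phi(\theta)<1=\Phi(0)$ for $\theta\ne0$ in the torus. So $\hat\gamma_n/\gamma_n(0)$ concentrates at $0$, and (6) applies.

Finally, $\gamma_n$ is largest at $0$ and is supported on at most $(2Rn+1)^k$ points. Thus $\gamma_n(0)\ge(2Rn+1)^{-k}$, while $\delta$ is exponentially small in $n$. It follows that
$$\frac1{\gamma_n(0)}\sum\nu f\ \longrightarrow\ \sum\mu F<0.$$
Lemma 4(b) completes the proof. ∎

## 7. What remains open

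For fixed $q\ge3$ and $D$, with no restriction on $\kappa$, our results place the worst-case level between $(1-1/q-o(1))\ell$ and $\ell-\omega(1)$. We have not closed this gap. Also, the action sets in Theorem 3 come from a compactness argument, and we give no explicit bound on their size.
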